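\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakstar}{\stackrel{\ast}{\rightharpoonup}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Mmn}{\R^{m\times n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Glim}{\Gamma\text{-}\lim}
\newcommand{\Gliminf}{\Gamma\text{-}\liminf}
\newcommand{\Glimsup}{\Gamma\text{-}\limsup}

\begin{document}

\begin{center}
\begin{Large}
A short proof of the $\Gamma$-closure theorem for G{\r a}rding type functionals
\end{Large}
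\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $\Gamma$-closure theorem of Jesenko and Schmidt says that a family of integral functionals $\Gamma$-converges if its densities can be approximated, in the mean and on bounded sets of gradients, by those of $\Gamma$-convergent families. We derive it from one inequality between the infima of two functionals over small balls in $L^p$. The proof of this inequality is a single Lipschitz truncation. The argument applies directly to G{\r a}rding type functionals with Borel densities on arbitrary bounded open sets, and it needs no equiintegrability lemma, regularity theory or $\Gamma$-compactness. The versions with boundary values and on variable domains follow from the same inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

Variational models often contain two small parameters. In the elasticity of composites, for instance, one describes the microstructure and the other the size of the displacements, and one wants to know whether homogenization and linearization may be interchanged \cite{MuellerNeukamm,GloriaNeukamm}. Jesenko and Schmidt \cite{JS} traced such questions back to an abstract $\Gamma$-closure theorem, which extends the homogenization closure theorem of Braides \cite{Braides}. Suppose that for every $j\in\N$ the integral functionals $F^{(j)}_\eps$ $\Gamma$-converge as $\eps\to0$, and that for large $j$ their densities are close to those of a further family $F^{(\infty)}_\eps$. Then $F^{(\infty)}_\eps$ $\Gamma$-converges too, and its limit is obtained from the others by sending $j\to\infty$. Closeness is required only on bounded sets of gradients, and coercivity only in the integrated form of a G{\r a}rding inequality.

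The difficulty is that gradients of recovery sequences may concentrate where the densities are not known to be close. We are aware of two ways in which this has been overcome. Jesenko and Schmidt first treat densities of standard growth. They remove the concentrations along suitably chosen subsequences with the decomposition lemma of Fonseca, M{\"u}ller and Pedregal \cite{FMP}, and they conclude with the $\Gamma$-compactness theorem for integral functionals and the Urysohn property. They then reach the G{\r a}rding case by adding $\frac1k|X|^p$ to the densities and passing to a third limit. More recently, Braides, Dal Maso and Le Bris \cite{BDL} proved a related closure theorem, for standard growth and under a localized closeness condition. Their proof combines relaxation, $\Gamma$-compactness, a derivation formula for the limiting densities and the higher integrability theorem of Meyers and Elcrat.

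The aim of this note is to give a direct proof of the theorem of \cite{JS} in its full generality. We compare just two functionals $F$ and $G$, with densities $f$ and $g$, near a fixed Sobolev function $u$, and show that
\[
 \inf_{B_\rho(u)}G\le\inf_{B_\delta(u)}F+\int_\Omega\sup_{|X|\le R}|f(x,X)-g(x,X)|\,dx+\eta .
\]
The balls are taken in $L^p$. What matters is that $R$ is determined by $u$ and $\eta$ before $\rho$ is given, and that neither $R$ nor $\delta$ depends on $f$ and $g$. Since $\Gamma$-limits are defined through infima over balls, the closure theorem follows by inserting the two families in both orders. The only substantial result quoted for this is the Hardy--Littlewood maximal theorem.

The tools are classical. Lipschitz truncation goes back to Liu \cite{Liu} and to Acerbi and Fusco \cite{AF}. It also underlies the lemma of \cite{FMP}, and \cite[Remark 2.8]{JS} suggests combining it with that lemma in order to weaken the growth assumptions. The use of the distance function to obtain zero boundary values on an arbitrary open set is modelled on Kinnunen and Martio \cite{KM}. The selection of a good truncation level from a long but bounded range is borrowed from work on power-law fluids \cite{FMS,DMS}. What is contributed here is the uniform inequality above and the observation that it replaces all the other steps.

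Section \ref{sec:closure} is arranged as follows. We first state the two main theorems of \cite{JS} (Theorems 2.7 and 2.9 there; we use the numbering of the arXiv preprint) and prove the one on a single domain. Next we add boundary values. Finally we turn to variable domains, where the limits must also be identified as integral functionals. For this point alone we quote the representation theorem of Buttazzo and Dal Maso \cite{BDM}. The appendix lists the standard facts that we use. For the applications to homogenization and elasticity we refer to \cite{JS}.

\section{The $\Gamma$-closure result}\label{sec:closure}

Throughout, $1<p<\infty$, $\Omega\subset\R^n$ is open, and matrices carry the Euclidean norm. Given a Borel function $f:\Omega\times\Mmn\to\R$ which is bounded below and a bounded open set $U\subset\Omega$, we put
\[
 F(u,U):=\int_U f(x,\nabla u(x))\,dx\qquad\text{if }u\in W^{1,p}(U;\R^m),
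\]
and $F(u,U):=+\infty$ for all other $u\in L^p(U;\R^m)$. In the same way $G$ belongs to $g$ and $F^{(j)}_\eps$ to $f^{(j)}_\eps$. Here $j\in\N\cup\{\infty\}$, and $\eps$ runs through a positive null sequence. The argument $U$ is dropped when $U=\Omega$. All $\Gamma$-limits refer to the strong topology of $L^p$. We write $\cA(\Omega)$ for the bounded open subsets of $\Omega$ that have a Lipschitz boundary, and
\[
 \Delta_R(f,g;U):=\int_U\sup_{|X|\le R}|f(x,X)-g(x,X)|\,dx .
\]

\subsection{$\Gamma$-closure for G{\r a}rding type functionals}

The hypotheses are those of \cite{JS}.

\begin{definition}\label{def}
Let $U\subset\Omega$ be bounded and open.
\begin{itemize}
\item[(i)] The family $F^{(j)}_\eps$ is of uniform $p$-G{\r a}rding type on $U$ if there are constants $\beta>0$, $\alpha_U>0$ and $\gamma_U\ge0$ such that, for all $j\in\N\cup\{\infty\}$ and all $\eps$,
\begin{align*}
 &-\beta\le f^{(j)}_\eps(x,X)\le\beta(1+|X|^p)&&\text{for a.e.\ }x\in\Omega\text{ and all }X\in\Mmn,\\
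 &F^{(j)}_\eps(u,U)\ge\alpha_U\|\nabla u\|_{L^p(U)}^p-\gamma_U\|u\|_{L^p(U)}^p&&\text{for all }u\in W^{1,p}(U;\R^m).
\end{align*}
\item[(ii)] The densities $(f^{(j)}_\eps)_{j\in\N}$ and $f^{(\infty)}_\eps$ are equivalent on $U$ if
\[
 \lim_{j\to\infty}\limsup_{\eps\to0}\Delta_R(f^{(j)}_\eps,f^{(\infty)}_\eps;U)=0\qquad\text{for all }R\ge0 .
\]
\end{itemize}
\end{definition}

\begin{theo}[$\Gamma$-closure on a single domain]\label{theo:single}
Let $\Omega$ be bounded and let $F^{(j)}_\eps$ be of uniform $p$-G{\r a}rding type on $\Omega$. Suppose that
\begin{itemize}
\item[(i)] $F^{(j)}_0:=\Glim_{\eps\to0}F^{(j)}_\eps$ exists for every $j\in\N$, and
\item[(ii)] $(f^{(j)}_\eps)_{j\in\N}$ and $f^{(\infty)}_\eps$ are equivalent on $\Omega$.
\end{itemize}
Then $F^{(\infty)}_0:=\Glim_{\eps\to0}F^{(\infty)}_\eps$ exists, and
\[
 F^{(\infty)}_0=\lim_{j\to\infty}F^{(j)}_0=\Glim_{j\to\infty}F^{(j)}_0 .
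\]
\end{theo}

\begin{theo}[$\Gamma$-closure on variable domains]\label{theo:variable}
Let $\Omega$ be any open set, and suppose that the hypotheses of Theorem \ref{theo:single} hold on every $U\in\cA(\Omega)$. Then there are Carath{\'e}odory functions $f^{(j)}_0:\Omega\times\Mmn\to\R$, $j\in\N\cup\{\infty\}$, unique up to null sets in $x$, whose integral functionals satisfy
\[
 \Glim_{\eps\to0}F^{(j)}_\eps(\cdot,U)=F^{(j)}_0(\cdot,U),\qquad
 F^{(\infty)}_0(\cdot,U)=\lim_{j\to\infty}F^{(j)}_0(\cdot,U)=\Glim_{j\to\infty}F^{(j)}_0(\cdot,U)
\]
for all $U\in\cA(\Omega)$. In addition, $f^{(j)}_0(\cdot,X)\weakstar f^{(\infty)}_0(\cdot,X)$ in $L^\infty(\Omega)$ for each $X\in\Mmn$.
\end{theo}

\begin{remark}\label{rem:normalization}
\begin{enumerate}
\item Adding $\beta$ to all densities shifts all functionals and their limits by $\beta|U|$ and preserves the hypotheses, with $2\beta$ in place of $\beta$. \emph{From now on all densities are therefore nonnegative.} The same shift turns a lower bound $\alpha|X|^p-\beta$ into a G{\r a}rding inequality with $\gamma_U=0$, so the standard growth versions \cite[Theorems 2.2 and 2.4]{JS} are included.
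\item In Theorem \ref{theo:variable} one may also regard $F^{(j)}_\eps(\cdot,U)$ as a functional on $L^p(\Omega;\R^m)$ that is finite only on $W^{1,p}(\Omega;\R^m)$. This changes neither the infima over open balls nor, consequently, the $\Gamma$-limits. Indeed, a function in $W^{1,p}(U;\R^m)$ has a Sobolev extension to $\Omega$, to which one may add any element of $C_c^\infty(\Omega\setminus\overline U;\R^m)$.
\end{enumerate}
\end{remark}

Until the end of Section \ref{sec:boundary}, $\Omega$ is bounded, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and $B_\rho(u)$ is the open ball in $L^p(\Omega;\R^m)$. We set $d(x):=\dist(x,\R^n\setminus\Omega)$ and $\kappa:=2\sqrt m$. For $\psi\in L^p(\Omega)$, extended by zero, $M\psi(x)$ denotes the supremum of the mean values of $|\psi|$ over all closed balls containing $x$.

We begin with the form of Lipschitz truncation that we need.

\begin{lemma}[Truncation]\label{lemma:truncation}
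Let $\varphi\in W^{1,p}(\Omega;\R^m)$, $\lambda\ge1$ and $0<t\le1$. There is $z\in W^{1,p}_0(\Omega;\R^m)$ with $|z|\le\kappa td$ and $|\nabla z|\le\kappa\lambda$ a.e.\ in $\Omega$, and with $\nabla z=\nabla\varphi$ a.e.\ in
\[
 E:=\{x\in\Omega:\ M|\nabla\varphi|(x)\le\lambda,\ |\varphi(x)|\le td(x)\}.
\]
\end{lemma}

\begin{proof}
For $x\ne y$ let $B=B_{xy}$ be the closed ball that has the segment $[x,y]$ as a diameter. We first recall why there is a null set $N$ such that
\begin{equation}\label{eq:pointwise}
 |\varphi(x)-\varphi(y)|\le|x-y|\big(M|\nabla\varphi|(x)+M|\nabla\varphi|(y)\big)
 \qquad\text{if }x,y\notin N\text{ and }B_{xy}\subset\Omega .
\end{equation}
If $\varphi$ is smooth and $\varphi_B$ is its mean value on $B$, then
\[
 |\varphi_B-\varphi(x)|\le|x-y|\int_0^1\frac1{|B|}\int_B|\nabla\varphi(x+s(\xi-x))|\,d\xi\,ds\le|x-y|\,M|\nabla\varphi|(x),
\]
because the inner mean is that of $|\nabla\varphi|$ over the ball $x+s(B-x)$, which contains $x$. Adding the same estimate at $y$ gives \eqref{eq:pointwise}. In general, take smooth $\varphi_k\to\varphi$ in $W^{1,p}(\Omega;\R^m)$. Since $M$ is sublinear and bounded on $L^p$, we have $M|\nabla\varphi_k|\to M|\nabla\varphi|$ in $L^p$. Along a subsequence both convergences hold a.e., and \eqref{eq:pointwise} passes to the limit.

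Now $\varphi$ is $2\lambda$-Lipschitz on $E\setminus N$. For pairs with $B_{xy}\subset\Omega$ this is \eqref{eq:pointwise}. For all other pairs $B_{xy}$ meets $\R^n\setminus\Omega$, so that $|\varphi(x)-\varphi(y)|\le d(x)+d(y)\le2|x-y|$. Extend each component $\varphi_i$ from $E\setminus N$ to a $2\lambda$-Lipschitz function $\zeta_i$ on $\R^n$, and put
\[
 z_i:=\max\{-td,\min\{\zeta_i,td\}\}.
\]
This function is $2\lambda$-Lipschitz, satisfies $|z_i|\le td$, and equals $\varphi_i$ on $E\setminus N$. It vanishes outside $\Omega$ and so belongs to $W^{1,p}_0(\Omega)$.
\end{proof}

Fix $\alpha,\beta>0$ and $\gamma\ge0$, and let $\cF$ be the class of all Borel densities $f$ with
\begin{equation}\label{eq:class}
 0\le f(x,X)\le\beta(1+|X|^p)\qquad\text{and}\qquad F(w)\ge\alpha\|\nabla w\|_p^p-\gamma\|w\|_p^p
\end{equation}
for a.e.\ $x$, all $X$ and all $w\in W^{1,p}(\Omega;\R^m)$. The next proposition is the inequality announced in the introduction. Its competitors also have the boundary values of $u$.

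\begin{prop}[Comparison of local infima]\label{prop:comparison}
Let $u\in W^{1,p}(\Omega;\R^m)$ and $\eta>0$. There is $R>0$ with the following property. For every $\rho>0$ there is $\delta>0$ such that, for all $f,g\in\cF$,
\[
 \inf\big\{G(u+z):z\in W^{1,p}_0(\Omega;\R^m),\ \|z\|_p<\rho\big\}\le\inf_{B_\delta(u)}F+\Delta_R(f,g)+\eta .
\]
\end{prop}

\begin{proof}
Step 1: Choice of $R$ and $\delta$. We will take $\delta\le1$, so only functions $w\in B_1(u)$ with $F(w)\le F(u)$ matter for the infimum on the right. For these, \eqref{eq:class} bounds $\|\nabla w\|_p$. By the maximal theorem there is thus $K>0$, independent of $f$ and $w$, such that
\[
 \int_\Omega h^p\,dx\le K,\qquad\text{where }h:=M|\nabla(w-u)|+|\nabla u|\ \text{ on }\Omega .
\]
Let $C:=\beta(1+(2\kappa)^p)$ and choose $\sigma>0$ such that
\begin{equation}\label{eq:sigma}
 C\Big(\sigma+\int_A|\nabla u|^p\,dx\Big)\le\eta\qquad\text{whenever }A\subset\Omega,\ |A|\le\sigma .
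\end{equation}
Set $\Lambda:=e^{2K/\sigma}$ and $R:=(1+\kappa)\Lambda$. Given $\rho$, choose $t\in(0,1]$ with $\kappa t\|d\|_p<\rho$, and then $\delta\in(0,1]$ such that
\begin{equation}\label{eq:delta}
 \Lambda^p\,\big|\{|w-u|>td\}\big|\le\sigma/2\qquad\text{for all }w\in B_\delta(u).
\end{equation}
This is possible because the measure in \eqref{eq:delta} is at most $|\{x\in\Omega:d(x)<s\}|+(\delta/(ts))^p$ for every $s>0$, and the first summand tends to $0$ with $s$.

\smallskip\noindent
Step 2: Choice of the level. Let $f,g\in\cF$ and $w\in B_\delta(u)$ with $F(w)\le F(u)$. Since
\[
 \int_1^\Lambda\lambda^p\,|\{h>\lambda\}|\,\frac{d\lambda}\lambda\le\frac1p\int_\Omega h^p\,dx<K=\frac\sigma2\int_1^\Lambda\frac{d\lambda}\lambda,
\]
there is $\lambda\in[1,\Lambda]$ with $\lambda^p|\{h>\lambda\}|\le\sigma/2$. By \eqref{eq:delta}, the set
\[
 A:=\{h>\lambda\}\cup\{|w-u|>td\}\qquad\text{satisfies}\qquad|A|\le\lambda^p|A|\le\sigma .
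\]

\smallskip\noindent
Step 3: The competitor. Apply Lemma \ref{lemma:truncation} to $\varphi=w-u$ with these $\lambda$ and $t$. The resulting $z$ has $\|z\|_p<\rho$. Almost everywhere outside $A$ we have $\nabla u+\nabla z=\nabla w$, and this matrix has norm at most $\lambda+\kappa\lambda\le R$. On $A$ we use $g(x,\nabla u+\nabla z)\le\beta(1+(|\nabla u|+\kappa\lambda)^p)\le C(\lambda^p+|\nabla u|^p)$. Hence, by $f\ge0$ and \eqref{eq:sigma},
\begin{align*}
 G(u+z)&\le\int_{\Omega\setminus A}f(x,\nabla w)\,dx+\Delta_R(f,g)+C\Big(\lambda^p|A|+\int_A|\nabla u|^p\,dx\Big)\\
 &\le F(w)+\Delta_R(f,g)+\eta .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:single}]
All $f^{(j)}_\eps$ belong to one class $\cF$. Let $F'$ and $F''$ be the lower and upper $\Gamma$-limits of $F^{(\infty)}_\eps$, see \eqref{eq:Gamma}. We show that for every $u\in L^p(\Omega;\R^m)$
\begin{equation}\label{eq:claim}
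 \limsup_{j\to\infty}F^{(j)}_0(u)\le F'(u)\qquad\text{and}\qquad F''(u)\le\Gliminf_{j\to\infty}F^{(j)}_0(u).
\end{equation}
This suffices, because it closes the chain
\[
 F''\le\Gliminf_{j\to\infty}F^{(j)}_0\le\limsup_{j\to\infty}F^{(j)}_0\le F'\le F'',
\]
and both $\liminf_jF^{(j)}_0$ and $\Glimsup_jF^{(j)}_0$ lie between its second and third terms.

\smallskip\noindent
Step 1: $u\notin W^{1,p}(\Omega;\R^m)$. Then
\[
 c_\delta:=\inf\{F(w):f\in\cF,\ w\in B_\delta(u)\}\to\infty\qquad\text{as }\delta\to0 .
\]
Otherwise \eqref{eq:class} would make $u$ the $L^p$-limit of a bounded sequence in $W^{1,p}$, and so $u\in W^{1,p}$ by reflexivity. We have $F'(u)\ge c_\delta$ and, by \eqref{eq:open}, $F^{(j)}_0\ge c_\delta$ on $B_\delta(u)$ for all $j\in\N$. Thus both right-hand sides in \eqref{eq:claim} are $+\infty$.

\smallskip\noindent
Step 2: $u\in W^{1,p}(\Omega;\R^m)$. Fix $\eta>0$ and take $R$ from Proposition \ref{prop:comparison}. By (ii),
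\[
 \omega_j:=\limsup_{\eps\to0}\Delta_R(f^{(j)}_\eps,f^{(\infty)}_\eps)\to0\qquad\text{as }j\to\infty .
\]
For $\rho>0$ and the corresponding $\delta$, apply the proposition to $f^{(j)}_\eps$ and $f^{(\infty)}_\eps$ in both orders and let $\eps\to0$. With \eqref{eq:Gamma} and \eqref{eq:open} we get
\begin{align}
 \liminf_{\eps\to0}\inf_{B_\rho(u)}F^{(j)}_\eps&\le\liminf_{\eps\to0}\inf_{B_\delta(u)}F^{(\infty)}_\eps+\omega_j+\eta\le F'(u)+\omega_j+\eta,\label{eq:first}\\
 \limsup_{\eps\to0}\inf_{B_\rho(u)}F^{(\infty)}_\eps&\le\limsup_{\eps\to0}\inf_{B_\delta(u)}F^{(j)}_\eps+\omega_j+\eta\le\inf_{B_\delta(u)}F^{(j)}_0+\omega_j+\eta.\label{eq:second}
\end{align}
In \eqref{eq:first} take the supremum over $\rho$ and then $\limsup_j$. In \eqref{eq:second} take $\liminf_j$, which makes the right-hand side at most $\Gliminf_jF^{(j)}_0(u)+\eta$, and then the supremum over $\rho$. This gives both inequalities in \eqref{eq:claim} up to the arbitrary error $\eta$.
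\end{proof}

\begin{remark}
The proof is quantitative. If $\nabla u$ is bounded, $\sigma$ in \eqref{eq:sigma} can be taken proportional to $\eta$. Then \eqref{eq:first} and \eqref{eq:second} yield, for all $j\in\N$ and $R\ge(1+\kappa)^2$,
\[
 |F^{(j)}_0(u)-F^{(\infty)}_0(u)|\le\limsup_{\eps\to0}\Delta_R(f^{(j)}_\eps,f^{(\infty)}_\eps)+\frac{C_u}{\log R},
\]
with $C_u$ independent of $j$ and $R$.
\end{remark}

\subsection{Boundary values}\label{sec:boundary}

Let $u_0\in W^{1,p}(\Omega;\R^m)$ and $\cX:=u_0+W^{1,p}_0(\Omega;\R^m)$. For a functional $F$, let $\bar F$ be equal to $F$ on $\cX$ and to $+\infty$ elsewhere. The following statement is \cite[Theorem 2.12]{JS}. No regularity of $\partial\Omega$ is required.

\begin{theo}[$\Gamma$-closure with boundary values]\label{theo:boundary}
Under the hypotheses of Theorem \ref{theo:single},
\[
 \Glim_{\eps\to0}\bar F^{(j)}_\eps=\bar F^{(j)}_0\quad\text{for all }j\in\N\cup\{\infty\},\qquad
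 \bar F^{(\infty)}_0=\lim_{j\to\infty}\bar F^{(j)}_0=\Glim_{j\to\infty}\bar F^{(j)}_0 .
\]
\end{theo}

\begin{proof}
If $u\in\cX$, Proposition \ref{prop:comparison} with $f=g=f^{(j)}_\eps$ gives
\[
 \limsup_{\eps\to0}\inf_{B_\rho(u)}\bar F^{(j)}_\eps\le F^{(j)}_0(u)+\eta\qquad\text{for all }\rho,\eta>0 .
\]
Together with $\bar F^{(j)}_\eps\ge F^{(j)}_\eps$ this proves the first assertion at $u$. The second follows from
\[
 F^{(\infty)}_0(u)=\Glim_{j\to\infty}F^{(j)}_0(u)\le\Gliminf_{j\to\infty}\bar F^{(j)}_0(u)\le\Glimsup_{j\to\infty}\bar F^{(j)}_0(u)\le\lim_{j\to\infty}\bar F^{(j)}_0(u)=F^{(\infty)}_0(u).
\]
If $u\notin\cX$, then Step 1 of the proof of Theorem \ref{theo:single} applies to the functionals $\bar F$, because $\cX$ is weakly closed in $W^{1,p}$. It shows that all the limits in question are $+\infty$ at $u$.
\end{proof}

\subsection{Variable domains}

It remains to identify the limits as integrals. Recovery sequences with fixed boundary values can be glued together, so no further estimate is needed. By a cube we mean an open dyadic cube. Recall that every bounded open set is, up to a null set, the disjoint union of the maximal cubes it contains.

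\begin{proof}[Proof of Theorem \ref{theo:variable}]
Theorem \ref{theo:single}, applied on each $U\in\cA(\Omega)$, provides the $\Gamma$-limits $F^{(j)}_0(\cdot,U)$ and their convergence as $j\to\infty$. Only the statements about densities are left. In the first two steps $j\in\N\cup\{\infty\}$ is fixed and omitted. As a $\Gamma$-limit, $F_0(\cdot,U)$ is lower semicontinuous in $L^p(U;\R^m)$. It is unchanged when a constant is added to $u$, it is infinite outside $W^{1,p}(U;\R^m)$, and on that space
\[
 0\le F_0(u,U)\le\nu_u(U),\qquad\text{where }d\nu_u:=\beta(1+|\nabla u|^p)\,dx .
\]

\noindent
Step 1: The limit is a measure. Fix $D\in\cA(\Omega)$ and $u\in W^{1,p}(D;\R^m)$. If $U$ is $D$ or a cube in $D$, and $Q_1,\dots,Q_k$ are disjoint cubes in $U$, then
\begin{equation}\label{eq:additive}
 0\le F_0(u,U)-\sum_{i=1}^kF_0(u,Q_i)\le\nu_u\Big(U\setminus\bigcup_{i=1}^kQ_i\Big).
\end{equation}
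For the first inequality, restrict a recovery sequence on $U$ to the cubes and use $f_\eps\ge0$. For the second, Theorem \ref{theo:boundary} gives recovery sequences $u+z_{i,\eps}$ on $Q_i$ with $z_{i,\eps}\in W^{1,p}_0(Q_i;\R^m)$. Extend the $z_{i,\eps}$ by zero and use $u+\sum_iz_{i,\eps}$ in the $\liminf$-inequality on $U$.

By \eqref{eq:additive}, $F_0(u,\cdot)$ is additive under subdivision of cubes. Therefore
\[
 \sum_ic_i\chi_{Q_i}\mapsto\sum_ic_iF_0(u,Q_i)
\]
is a well-defined linear functional of norm at most $1$ on the dyadic step functions in $L^1(D,\nu_u)$. By duality there is $\theta\in L^\infty(D)$ with $F_0(u,Q)=\int_Q\theta\,d\nu_u$ for all cubes $Q\subset D$. For open $V\subset D$ with maximal cubes $Q_i$ we define
\begin{equation}\label{eq:Phi}
 \Phi(u,V):=\sum_iF_0(u,Q_i)=\int_V\theta\,d\nu_u .
\end{equation}
This is nonnegative for all $V$, so $\theta\ge0$ a.e. Letting $k\to\infty$ in \eqref{eq:additive} shows that $\Phi(u,D)=F_0(u,D)$.

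\smallskip\noindent
Step 2: The density. We check the hypotheses of Theorem \ref{theo:representation}. The integral in \eqref{eq:Phi} shows that $\Phi(u,\cdot)$ is a measure bounded by $\nu_u$. The sum shows that $\Phi(\cdot,V)$ is local, invariant under addition of constants, and lower semicontinuous in $L^p$. By Rellich's theorem it is then sequentially weakly lower semicontinuous in $W^{1,p}(D;\R^m)$. Hence $\Phi$ has a Carath{\'e}odory density $f_D$ with $0\le f_D(x,X)\le\beta(1+|X|^p)$. In particular $f_D$ represents $F_0(\cdot,D)$, and with $\ell_X(x):=Xx$ we have
\begin{equation}\label{eq:cubes}
 \int_Qf_D(x,X)\,dx=F_0(\ell_X,Q)\qquad\text{for all cubes }Q\subset D .
\end{equation}
The right-hand side does not involve $D$. Using rational matrices and continuity in $X$, we conclude that $f_D(x,\cdot)=f_{D'}(x,\cdot)$ for a.e.\ $x\in D\cap D'$, for any $D,D'\in\cA(\Omega)$. Covering $\Omega$ by countably many balls contained in it, we obtain one density $f_0$ on $\Omega$ that agrees a.e.\ on $D$ with $f_D$, for every $D\in\cA(\Omega)$. The same argument gives its uniqueness.

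\smallskip\noindent
Step 3: Convergence of the densities. Fix $X$. The functions $f^{(j)}_0(\cdot,X)$ are bounded by $\beta(1+|X|^p)$. By \eqref{eq:cubes} and $F^{(j)}_0(\ell_X,Q)\to F^{(\infty)}_0(\ell_X,Q)$, their integrals over any cube $Q\subset\Omega$ converge to that of $f^{(\infty)}_0(\cdot,X)$. Dyadic step functions are dense in $L^1(\Omega)$, and weak* convergence follows.
\end{proof}

\appendix

\section{Appendix}

\subsection{$\Gamma$-convergence}

For functionals $F_k$ on a metric space, the lower and upper $\Gamma$-limits are
\begin{equation}\label{eq:Gamma}
 \Gliminf_{k\to\infty}F_k(u)=\sup_{\rho>0}\liminf_{k\to\infty}\inf_{B_\rho(u)}F_k,\qquad
 \Glimsup_{k\to\infty}F_k(u)=\sup_{\rho>0}\limsup_{k\to\infty}\inf_{B_\rho(u)}F_k .
\end{equation}
Both are lower semicontinuous, and $F_k$ $\Gamma$-converges to $F$ if both equal $F$. This is equivalent to the definition by the $\liminf$-inequality and recovery sequences; see \cite[Definition 4.1, Propositions 6.8 and 8.1]{DalMaso}. An open set $B$ contains a ball around each of its points, so \eqref{eq:Gamma} gives
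\begin{equation}\label{eq:open}
 \limsup_{k\to\infty}\inf_BF_k\le\inf_BF\qquad\text{if }F=\Glim_{k\to\infty}F_k .
\end{equation}

\subsection{Auxiliary results}

\subsubsection*{Maximal function and Sobolev functions}

Section \ref{sec:closure} uses the following textbook facts, valid for $1<p<\infty$ and every bounded open $\Omega$.
\begin{itemize}
\item[(i)] $\|M\psi\|_{L^p(\R^n)}\le C(n,p)\|\psi\|_{L^p(\R^n)}$ (Hardy--Littlewood; see \cite[Chapter I]{Stein}).
\item[(ii)] $C^\infty(\Omega)\cap W^{1,p}(\Omega)$ is dense in $W^{1,p}(\Omega)$ \cite{MeyersSerrin}.
\item[(iii)] An $L$-Lipschitz function $\psi:S\to\R$ on a nonempty set $S\subset\R^n$ has the $L$-Lipschitz extension $x\mapsto\inf_{y\in S}(\psi(y)+L|x-y|)$ \cite{McShane}. For $S=\emptyset$ we take the extension $0$.
\item[(iv)] Two Sobolev functions have the same gradient a.e.\ on the set where they coincide.
\item[(v)] A Lipschitz function $z:\R^n\to\R$ vanishing outside $\Omega$ lies in $W^{1,p}_0(\Omega)$. It is the $W^{1,p}$-limit of the functions $\operatorname{sign}(z)(|z|-1/k)^+$, which have compact support in $\Omega$.
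\end{itemize}

\subsubsection*{Integral representation}

The next result is used only in Step 2 of the proof of Theorem \ref{theo:variable}.

\begin{theo}[\cite{BDM}, see {\cite[Theorem 9.1]{BDf}}]\label{theo:representation}
Let $D\subset\R^n$ be bounded and open, and let $\Phi(u,V)\in[0,\infty)$ be given for $u\in W^{1,p}(D;\R^m)$ and open $V\subset D$. Suppose that
\begin{itemize}
\item[(i)] $\Phi(u,V)=\Phi(v,V)$ if $u=v$ a.e.\ in $V$;
\item[(ii)] $\Phi(u,\cdot)$ is the restriction of a Borel measure to the open sets;
\item[(iii)] $\Phi(u,V)\le\beta\int_V(1+|\nabla u|^p)\,dx$ for a fixed $\beta>0$;
\item[(iv)] $\Phi(u+c,V)=\Phi(u,V)$ for all $c\in\R^m$;
\item[(v)] $\Phi(\cdot,V)$ is sequentially weakly lower semicontinuous in $W^{1,p}(D;\R^m)$.
\end{itemize}
Then there is a Carath{\'e}odory function $f$ with $0\le f(x,X)\le\beta(1+|X|^p)$ such that $\Phi(u,V)=\int_Vf(x,\nabla u)\,dx$ for all $u$ and $V$.
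\end{theo}

\end{document}
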